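\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\lhdim}{\dim_{\mathrm H}^{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The quantum Ising quasicrystal by contraction]{The spectrum of the 1D quantum Ising quasicrystal by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yessen's theorem that the energy spectrum of the Fibonacci quantum Ising chain is a Cantor set whose local Hausdorff dimension is continuous, non-constant and strictly between zero and one. Along a suitable subsequence of the traces, the trace map becomes a recurrence for Floquet angles, and this recurrence is a contraction for every positive value of the Fricke--Vogt invariant. The argument does not use the hyperbolicity theorem for the trace map, invariant manifold theory, or the spectral theory of the limiting operator. It applies to all unequal couplings off the critical curve.
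\end{abstract}

\maketitle

\section{Introduction}

Operators built on the Fibonacci sequence have been studied since \cite{KKT,OPRSS} through the trace map, a polynomial map of $\R^3$ with a conserved quantity $V$. For the Schr\"odinger operator, $V$ is the same at all energies. For the quantum Ising chain it varies with the energy, and work in the physics literature \cite{Benza,DS88} pointed to a Cantor spectrum whose scaling changes from place to place. Yessen \cite{Y1} proved this for nearly equal couplings.

The proof in \cite{Y1} starts from the hyperbolicity of the trace map on the level surfaces $V>0$, a theorem of Casdagli \cite{Cas} for large $V$, Damanik and Gorodetski \cite{DG09} for small $V$, and Cantat \cite{Can} in general. It builds center-stable manifolds and shows, by a long analysis of cone fields near four singular points, that the line of initial conditions crosses them transversally. The dimension is then computed with H\"older holonomies \cite{PV} and Cantat's analyticity theorem. The shortest route known to us is Yessen's later one \cite{Y2,Y3}; see also \cite[Theorem 6.5]{DFG}. It allows finitely many tangencies, using a lemma from \cite{BLS}, and excludes isolated points by spectral theory. It still needs the hyperbolicity theorem, the center-stable manifolds, the holonomies and the analyticity theorem. For the Schr\"odinger operator, transversality at all couplings was proved in \cite{DGY}, also on the basis of \cite{Can}.

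The proof below needs none of these results. It rests on three observations.
\begin{enumerate}
\item If the largest traces of a non-escaping orbit are deleted greedily, the remaining ones lie in $[-1,1]$. Their angles satisfy a recurrence $\theta_j=g_j(\theta_{j-1},\theta_{j+1})$, in which the $g_j$ are chosen by a Markov chain with four states.
\item Each $g_j$ is a contraction, with the explicit constant $2\sqrt{1+V}/(2+V)$.
\item The Floquet angle of an operator of period $q$ moves with the energy at a speed of order at least $q$. This gives transversality in a few lines.
\end{enumerate}
Beyond textbook analysis and linear algebra, we quote only two standard facts on subshifts of finite type. They are stated in the appendix.

Several ingredients are borrowed. The escape criterion is the usual one \cite{KKT,Suto}. Our Markov chain is a signed version of the hierarchy of spectral bands found at large coupling by Casdagli and Raymond \cite{Cas,BBBRT}, and at all couplings by Band, Beckus and Loewy \cite{BBL}. The rotation formula \eqref{eq:sine} is classical; see \cite{Gol}. Solving a recurrence with prescribed symbols by contraction is the anti-integrable method of Aubry and Abramovici \cite{AA}. The bound in (3) is well known; compare \cite{DSi}. Computing dimension from pressure goes back to Bowen and, for horseshoes, to \cite{MM}. The formula for the local dimension, and the use of analyticity to show that it is non-constant, are due to \cite{Y1}. To our knowledge, (1), (2) and this use of (3) are new.

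\section{The 1D quasi-periodic quantum Ising chain}

\subsection{The model}
Given couplings $J_0,J_1>0$, define words by $w_0=J_0$, $w_1=J_1$ and $w_{k+1}=w_kw_{k-1}$. The length of $w_k$ is the Fibonacci number $F_k$, where $F_0=F_1=1$. The $k$th periodic approximant of the chain is
\[
\mathcal H_k=-\sum_n\bigl(\widetilde J_n\,\sigma^{(x)}_n\sigma^{(x)}_{n+1}+\sigma^{(z)}_n\bigr),
\]
where $(\widetilde J_n)$ repeats $w_k$ and $\sigma^{(x)},\sigma^{(z)}$ are Pauli matrices.

\subsection{Fermionic representation}
The Jordan--Wigner transformation \cite{LSM} turns $\mathcal H_k$ into a system of free fermions. We take the resulting description of the spectrum in \cite[Section 2.2]{Y1} as the definition. Let
\[
x_{-1}=\frac12\Bigl(\frac{J_0}{J_1}+\frac{J_1}{J_0}\Bigr),\qquad
x_0=\frac{\lambda^2-1-J_0^2}{2J_0},\qquad
x_1=\frac{\lambda^2-1-J_1^2}{2J_1},
\]
and continue by the trace map,
\begin{equation}\label{eq:trace}
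x_{k+1}=2x_kx_{k-1}-x_{k-2}.
\end{equation}
The energy spectrum of $\mathcal H_k$ is
\[
\sigma_k=\{\lambda\in\R:|x_k(\lambda)|\le1\}.
\]
In \cite{Y1} this set has index $k+1$. The next lemma is all the Floquet theory we need. Put $J_*=\max\{1,J_0,J_1\}$.

\begin{lem}\label{lem:floquet}
Let $k\ge0$.
\begin{enumerate}[(a)]
\item The set $\sigma_k$ is a nonempty compact subset of $[-2J_*,2J_*]$. If each coupling changes by at most $\delta$, then $\sigma_k$ moves by at most $2\delta$ in the Hausdorff metric.
\item Wherever $|x_k(\lambda)|<1$, we have $\bigl|\frac{d}{d\lambda}\arccos x_k(\lambda)\bigr|\ge F_k/J_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each letter $J$ of $w_k$ by the pair $1,J$ and repeat the result. This gives a sequence $(b_n)$ of period $q=2F_k$. For the equation $b_{n-1}u_{n-1}+b_nu_{n+1}=\lambda u_n$, the vector $(u_n,b_{n-1}u_{n-1})$ is carried across a pair $1,J$ by the unimodular matrix
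\[
M(J)=\frac1J\begin{pmatrix}\lambda^2-1&-\lambda\\ J^2\lambda&-J^2\end{pmatrix}.
\]
So the transfer matrices over a period are $M_0=M(J_0)$, $M_1=M(J_1)$ and $M_{k+1}=M_{k-1}M_k$. The last relation holds for $k=0$ with $M_{-1}=\operatorname{diag}(J_0/J_1,J_1/J_0)$. By the Cayley--Hamilton theorem the half-traces obey \eqref{eq:trace}, and hence $x_k=\frac12\operatorname{Tr}M_k$.

Thus $x_k(\lambda)=\cos t$ if and only if there is a nonzero solution $u_n=e^{int/q}v_n$ with $v$ of period $q$. This says that $\lambda$ is an eigenvalue of the Hermitian operator
\[
(Q_tv)_n=e^{-it/q}b_{n-1}v_{n-1}+e^{it/q}b_nv_{n+1}\qquad\text{on }\ell^2(\Z/q\Z).
\]
By Weyl's inequality, a Hermitian perturbation moves each ordered eigenvalue by at most its norm. Together with $\|Q_t\|\le2J_*$, this gives (a). Moreover $\|Q_t-Q_{\tilde t}\|\le J_*|t-\tilde t|/F_k$, so each ordered eigenvalue $\lambda(t)$ is Lipschitz with constant $J_*/F_k$. Since $\arccos x_k(\lambda(t))=t$ for $0<t<\pi$, we get (b).
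\end{proof}

\subsection{The problem and main result}
Let $\tau=(1+\sqrt5)/2$ and
\[
\mathcal P=\{(J_0,J_1)\in(0,\infty)^2:\ J_0\ne J_1,\ \ J_0J_1^{\tau}\ne1\}.
\]
For $b\in B\subset\R$, write $\lhdim(B,b)=\lim_{\delta\to0}\hdim\bigl(B\cap(b-\delta,b+\delta)\bigr)$.

\begin{thm}\label{thm:main}
Let $(J_0,J_1)\in\mathcal P$.
\begin{enumerate}[i.]
\item The sets $\sigma_k$ converge in the Hausdorff metric to a nonempty compact set $B_\infty$.
\item The limit $B_\infty$ is a Cantor set.
\item The function $b\mapsto\lhdim(B_\infty,b)$ on $B_\infty$ is continuous and non-constant, with values in $(0,1)$. Moreover $0<\hdim B_\infty<1$, so $B_\infty$ has Lebesgue measure zero.
\item The function $(J_0,J_1)\mapsto\hdim B_\infty$ is continuous on $\mathcal P$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.1]{Y1}, in which $J_1$ is fixed and $J_0/J_1$ is close to $1$ but different from $1$. Indeed, $J_0J_1^\tau=(J_0/J_1)J_1^{1+\tau}$ then differs from $1$, whether or not $J_1=1$. The two excluded curves are discussed in Remarks \ref{rem:diag} and \ref{rem:crit}.

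\section{Hierarchy of results}

Section \ref{sec:dyn} concerns the trace map alone. The Ising chain returns in Section \ref{sec:proof}. The main dependencies are as follows.

\begin{center}
\begin{tabular}{lcl}
Lemmas \ref{lem:angle}, \ref{lem:contract} &$\Longrightarrow$& Proposition \ref{prop:code} (coding)\\
Proposition \ref{prop:code}, Lemma \ref{lem:pot} &$\Longrightarrow$& Proposition \ref{prop:dist} (distances)\\
Proposition \ref{prop:dist}, appendix &$\Longrightarrow$& Proposition \ref{prop:D} (dimension)\\
Lemmas \ref{lem:floquet}, \ref{lem:path}, Proposition \ref{prop:dist} &$\Longrightarrow$& Proposition \ref{prop:trans} (transversality)\\
Propositions \ref{prop:D}, \ref{prop:trans} &$\Longrightarrow$& Theorem \ref{thm:main}
\end{tabular}
\end{center}

\section{Dynamics of the Fibonacci trace map}\label{sec:dyn}

An \emph{orbit} is a real solution $(x_k)$ of \eqref{eq:trace}. Any three consecutive terms determine it. The symmetric polynomial
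\begin{equation}\label{eq:I}
I(x,y,z)=x^2+y^2+z^2-2xyz-1=(z-xy)^2-(1-x^2)(1-y^2)
\end{equation}
takes the same value $V$ on all triples of consecutive terms. We call $V$ the \emph{level} of the orbit. The orbit \emph{escapes} if, for some $k\ge0$,
\begin{equation}\label{eq:escape}
|x_k|>1,\qquad|x_{k+1}|>1,\qquad|x_kx_{k+1}|>|x_{k-1}|.
\end{equation}
In that case $|x_{k+2}|>|x_kx_{k+1}|$, so \eqref{eq:escape} persists at all later indices. In the rest of this section $V>0$.

\subsection{Low paths}
A \emph{path} for an orbit is a sequence of integers $0\le k_0<k_1<\cdots$ such that every step $d_j=k_j-k_{j-1}$ is $1$ or $2$, and $|x_{k_j}|\le1$ for all $j$. A vertex $k_j$ with $j\ge1$ is \emph{low} if it has a neighbor $k=k_j\pm1$ that is off the path and satisfies $|x_k|\ge|x_{k_j}|$. The path is \emph{low} if all its vertices after $k_0$ are low.

\begin{lem}\label{lem:path}
An orbit of level $V>0$ has a low path if and only if it does not escape.
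\end{lem}

\begin{proof}
An escaping orbit has no path, because \eqref{eq:escape} persists. Suppose the orbit does not escape, and call $k\ge0$ \emph{bad} if $|x_k|,|x_{k+1}|>1$. For bad $k$ we have $|x_{k-1}|\ge|x_kx_{k+1}|$, so $k-1$ is bad too if $k\ge1$. If there were infinitely many bad indices, all would be bad, and the same inequality would make $|x_k|$ decrease to $1$. Then $x_{k+2}+x_{k-1}=2x_kx_{k+1}$ would force $x_{k+2}-x_kx_{k+1}\to0$, and \eqref{eq:I} would give $V=0$. So there is a $K\ge0$ such that no $k\ge K$ is bad.

Go through the indices of a finite interval $[K,K']$ in order of decreasing $|x_k|$, and delete each index unless one of its neighbors has already been deleted. No two deleted indices are adjacent, and each surviving index has a deleted neighbor with $|x|$ at least as large. Both properties pass to a pointwise subsequential limit as $K'\to\infty$. Since no index is bad, the survivors satisfy $|x_k|\le1$. They form a low path.
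\end{proof}

The \emph{angles} of a path are $\theta_j=\arccos x_{k_j}$. For $j\ge1$, the three terms of the orbit starting at index $k_{j-1}$ are $x_{k_{j-1}}$, $x_{k_j}$ and one other, which we call $z_j$. By \eqref{eq:I},
\begin{equation}\label{eq:sign}
z_j=\cos\theta_{j-1}\cos\theta_j+\eps_j\sqrt{V+\sin^2\theta_{j-1}\sin^2\theta_j},\qquad\eps_j=\pm1.
\end{equation}
We call $s_j=(d_j,\eps_j)$ the $j$th \emph{state}. The data $V,k_0,s_1,\theta_0,\theta_1$ determine the orbit.

\subsection{The recurrence for the angles}
Fix a path and $j\ge1$. Write $k=k_j$, $u=x_k$, $s_j=(d,\eps)$, $s_{j+1}=(d',\eps')$ and $m=d+d'-1$. Label the four numbers $x_{k-2},x_{k-1},x_{k+1},x_{k+2}$ consecutively as $y_i$, in such a way that $y_0=x_{k_{j-1}}$. Then:
\begin{itemize}
\item $y_{i+1}+y_{i-1}=2uy_i$, by \eqref{eq:trace};
\item $y_1=z_j$ and $y_m=x_{k_{j+1}}$;
\item $z_{j+1}=y_{m+1}$ if $d'=1$, and $z_{j+1}=y_{m-1}$ if $d'=2$;
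\item the $y_i$ with $0<i<m$ are the values at the neighbors of $k$ off the path.
\end{itemize}
Suppose that $|u|<1$. Put $\theta=\theta_j$ and
\[
A=\sqrt{1+V/\sin^2\theta},\qquad\psi=\arcsin(\eps y_0/A),\qquad\psi_*=\arcsin(1/A)<\pi/2 .
\]
Then
\begin{equation}\label{eq:sine}
y_i=\eps A\sin(\psi+i\theta),
\end{equation}
because the two sides obey the same recurrence and, by \eqref{eq:sign}, agree for $i=0,1$. Since $|y_0|,|y_m|\le1$, there is a unique integer $n$ with
\begin{equation}\label{eq:phase}
\psi+m\theta=n\pi+\chi,\qquad|\psi|,|\chi|\le\psi_*,
\end{equation}
and $0\le n\le m$. From $y_{m\pm1}-uy_m=\pm(-1)^n\eps A\cos\chi\sin\theta$ we read off
\begin{equation}\label{eq:newsign}
\eps'=(-1)^{n+d'-1}\eps .
\end{equation}

\begin{lem}\label{lem:angle}
The vertex $k_j$ is low if and only if $|u|<1$ and $0<n<m$. In that case $\max_{0<i<m}|y_i|>|u|$.
\end{lem}

\begin{proof}
If $|u|=1$, then $u^iy_i$ is an arithmetic progression with difference $\pm\sqrt V\ne0$. So $|y_i|<1$ for $0<i<m$, and the vertex is not low.

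Let $|u|<1$. Replacing $(u,y_i)$ by $(-u,(-1)^iy_i)$ changes $(\theta,n)$ into $(\pi-\theta,m-n)$. We may therefore assume that $n=0$, or else that $0<n<m$ and $\theta\le\pi/2$.

If $n=0$, then $|\psi+i\theta|\le\psi_*-\theta$ for $0<i<m$. Hence
\[
|y_i|\le A\sin(\psi_*-\theta)=\cos\theta-A\cos\psi_*\sin\theta<|u|,
\]
and the vertex is not low. In the other case $m\ge2$ and $\psi<\pi/2<\psi+m\theta$. So some $i$ with $0<i<m$ has $|\psi+i\theta-\pi/2|<\theta$, and then $|y_i|>A\cos\theta\ge|u|$.
\end{proof}

By the lemma and \eqref{eq:newsign}, a low path can make only the following \emph{transitions} $s\to s'$:
\[
\begin{array}{c|cccc}
s\to s'&(1,\eps)\to(2,\eps)&(2,\eps)\to(1,-\eps)&(2,\eps)\to(2,\eps)&(2,\eps)\to(2,-\eps)\\ \hline
(m,n)&(2,1)&(2,1)&(3,1)&(3,2)
\end{array}
\]
A sequence of states is \emph{admissible} if it follows these transitions. With $\alpha=\theta_{j-1}$ and $\beta=\theta_{j+1}$, equation \eqref{eq:phase} becomes
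\begin{equation}\label{eq:rule}
m\theta-\psi_1-\psi_2=n\pi,
\end{equation}
where
\[
\psi_1=-\eps\arcsin(\kappa\cos\alpha),\quad
\psi_2=(-1)^n\eps\arcsin(\kappa\cos\beta),\quad
\kappa=\frac1A=\frac{\sin\theta}{\sqrt{V+\sin^2\theta}} .
\]
The following computation takes the place of the hyperbolicity theorem.

\begin{lem}\label{lem:contract}
For each transition $s\to s'$, all real $\alpha,\beta$ and all $V>0$, equation \eqref{eq:rule} has exactly one solution $\theta=g_{ss'}(\alpha,\beta)$ in $(0,\pi)$. The function $g=g_{ss'}$ is real analytic in $(\alpha,\beta,V)$, and
\[
|\partial_\alpha g|+|\partial_\beta g|\le\rho(V):=\frac{2\sqrt{1+V}}{2+V}<1 .
\]
Moreover, $\partial_\beta g\ne0$ for $0<\beta<\pi$.
\end{lem}

\begin{proof}
Let $G(\theta)$ be the left side of \eqref{eq:rule}. It equals $0$ at $\theta=0$ and $m\pi$ at $\theta=\pi$, so a solution exists. Put
\[
p_1=|\partial_\alpha\psi_1|=\frac{\kappa|\sin\alpha|}{\cos\psi_1},\qquad
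p_2=|\partial_\beta\psi_2|=\frac{\kappa|\sin\beta|}{\cos\psi_2}.
\]
Then $1-p_i^2=(1-\kappa^2)/\cos^2\psi_i$, so $p_i\le\kappa\le(1+V)^{-1/2}$. Since $\partial_\theta\kappa=\kappa(1-\kappa^2)\cot\theta$,
\[
\partial_\theta\psi_i=(1-\kappa^2)\tan\psi_i\cot\theta=\tfrac12(1-p_i^2)\sin2\psi_i\cot\theta .
\]

We claim that $\sin2\psi_i\cot\theta\le m-1$ at every solution. The left side can be positive in two ways. If $\psi_i>0$ and $\theta<\pi/2$, then \eqref{eq:rule} gives $m\theta>\pi/2$. If $\psi_i<0$ and $\theta>\pi/2$, it gives $m(\pi-\theta)>\pi/2$. In both cases $|\cot\theta|\le\cot\frac{\pi}{2m}\le m-1$, since $m$ is $2$ or $3$. This proves the claim.

With $p=(p_1+p_2)/2$, we obtain at every solution
\[
G'(\theta)\ge m-\tfrac{m-1}2\,(2-p_1^2-p_2^2)=1+\tfrac{m-1}2\,(p_1^2+p_2^2)\ge1+p^2 .
\]
So the solution is unique, and it is analytic by the implicit function theorem. Finally, $|\partial_\alpha g|=p_1/G'$ and $|\partial_\beta g|=p_2/G'$. Their sum is at most $2p/(1+p^2)$, which increases with $p\in[0,1]$ and equals $\rho(V)$ at $p=(1+V)^{-1/2}$.
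\end{proof}

We call the functions $g_{ss'}$ the \emph{rules}.

\begin{prop}\label{prop:code}
Let $V>0$.
\begin{enumerate}[(a)]
\item The states of a low path are admissible, and its angles satisfy
\begin{equation}\label{eq:rec}
\theta_j=g_{s_js_{j+1}}(\theta_{j-1},\theta_{j+1})\qquad(j\ge1).
\end{equation}
\item Conversely, let $(s_j)_{j\ge1}$ be admissible, let $(\theta_j)_{j\ge0}$ be a solution of \eqref{eq:rec} in $[0,\pi]$, and let $k_0\ge0$. These are the states, angles and first vertex of a low path for some orbit of level $V$.
\item Two low paths for the same orbit with the same first vertex coincide.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) has been shown. For (b), take the orbit determined by $V,k_0,s_1,\theta_0,\theta_1$, and put $k_j=k_{j-1}+d_j$. By \eqref{eq:sine} and \eqref{eq:rule} we have $x_{k_2}=\cos\theta_2$, and by \eqref{eq:newsign} the second state is $s_2$. Continue by induction. Every vertex after $k_0$ is low, by Lemma \ref{lem:angle}.

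For (c), note that for each transition $\max_{0<i<m}|y_i|-|u|$ is a continuous function of $(\alpha,\beta)\in[0,\pi]^2$. It is positive by the proof of Lemma \ref{lem:angle}, so it is at least some $\delta>0$. Suppose that $k$ lies on exactly one of the two paths. Then it has a neighbor $k'$ off that path with $|x_{k'}|\ge|x_k|+\delta$. The other path omits $k$, so it contains $k'$. Thus $k'$ also lies on exactly one path. Repeating the argument, we contradict the bound $|x|\le1$ on paths.
\end{proof}

\subsection{Solving the recurrence}
Fix a compact interval $\mathcal V\subset(0,\infty)$ and a number $\rho$ with $\max_{\mathcal V}\rho(V)<\rho<1$. In this section the positive constants $c$, $C$, and those implicit in $\asymp$, depend only on $\mathcal V$.

Let $W$ be the closed complex $\delta$-neighborhood of $[0,\pi]$, and $\mathcal V'$ the closed complex $\delta'$-neighborhood of $\mathcal V$. Choose $\delta$ small, and then $\delta'$ much smaller. The rules are then holomorphic near $W\times W\times\mathcal V'$ and satisfy $|\partial_\alpha g|+|\partial_\beta g|\le\rho$ there. Consequently their values lie in a compact convex set $W_0$ with $[0,\pi]\subset W_0\subset\operatorname{int}W$.

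A \emph{system} is a sequence $(g_j)_{j\in\Z}$ in which each term is a rule or a constant in $W$. The map $(\theta_j)\mapsto(g_j(\theta_{j-1},\theta_{j+1}))$ contracts $W^\Z$ by the factor $\rho$ in the supremum norm. Its fixed point is the \emph{solution} of the system. As a uniform limit of iterates, the solution is holomorphic in $V$ and in each constant. It lies in $[0,\pi]^\Z$ for \emph{real data}, meaning that $V\in\mathcal V$ and the constants lie in $[0,\pi]$. The contraction estimate also gives the following two facts.
\begin{enumerate}[(S1)]
\item If one constant changes by $\eta$, each of the other $\theta_j$ changes by at most $\rho|\eta|$. For real data, $\rho$ may be replaced by $\rho(V)$.
\item If two systems agree at all $j$ with $|j-i|<R$, their solutions differ at $i$ by at most $\rho^R\operatorname{diam}W$.
\end{enumerate}

Given a system, let $H_i(\beta)$ be the value of $\theta_i$ after $g_{i+1}$ is replaced by the constant $\beta$. This function depends only on the $g_j$ with $j\le i$, and the solution of the original system satisfies $\theta_i=H_i(\theta_{i+1})$. By (S2) and Cauchy's estimates, on $W_0$ we have
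\begin{equation}\label{eq:cauchy}
|H_i''|\le C,\qquad|H_i'-\widetilde H_i'|\le C\rho^R,
\end{equation}
where $\widetilde H_i$ comes from any system that agrees with the given one for $|j-i|<R$.

For real data, the rules take values in a compact interval $\Theta\subset(0,\pi)$. If $g_i$ is a rule, differentiating the identity $H_i(\beta)=g_i\bigl(H_{i-1}(H_i(\beta)),\beta\bigr)$ gives
\[
H_i'=\frac{\partial_\beta g_i}{1-\partial_\alpha g_i\cdot H_{i-1}'} .
\]
By Lemma \ref{lem:contract} and (S1), it follows that for real data
\begin{equation}\label{eq:Hbounds}
c\le|H_i'|\le\rho(V)\qquad\text{on }\Theta .
\end{equation}

Let $\Omega$ be the set of two-sided admissible sequences, with the left shift $T$. This subshift is mixing, since the transition graph is strongly connected and has a loop. Each $\omega=(s_j)\in\Omega$ defines the system $g_j=g_{s_js_{j+1}}$. Using its solution, put
\[
\varphi_V(\omega)=\log|H_0'(\theta_1)|,\qquad\text{so that}\qquad\log c\le\varphi_V\le\log\rho(V).
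\]
Let $\mathcal F_\rho$ be the space of H\"older functions on $\Omega$ defined in the appendix.

\begin{lem}\label{lem:pot}
The map $V\mapsto\varphi_V\in\mathcal F_\rho$ is real analytic on $\mathcal V$.
\end{lem}

\begin{proof}
For each $\omega$, the quantity $H_0'(\theta_1)^2$ is holomorphic in $V\in\mathcal V'$. By (S2) and \eqref{eq:cauchy}, its H\"older norm in $\omega$ is bounded uniformly in $V$. It is at least $c^2$ on $\mathcal V$, so after shrinking $\mathcal V'$ its real part is at least $c^2/2$. Hence $\varphi_V=\frac12\log H_0'(\theta_1)^2$ is holomorphic in $V$ with bounded H\"older norm. By Cauchy's estimates, its Taylor series converge in that norm.
\end{proof}

\subsection{Distances and dimension}
For a state $s$, let $\Omega_s$ be the set of admissible sequences $\omega=(s_j)_{j\ge1}$ with $s_1=s$. For $\alpha\in[0,\pi]$, let $h_\omega(\alpha,V)$ be the value of $\theta_1$ in the solution of \eqref{eq:rec} with $\theta_0=\alpha$. This corresponds to a system with $g_0\equiv\alpha$. By (S2), (S1) and Cauchy's estimate, $h$ is continuous in $(\omega,\alpha,V)$ and
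\begin{equation}\label{eq:hbounds}
|\partial_\alpha h_\omega|\le1,\qquad|\partial_Vh_\omega|\le L,
\end{equation}
where $L$ depends only on $\mathcal V$. Choose an extension $\hat\omega\in\Omega$ of each $\omega$, and put
\[
\ell_N(\omega,V)=\exp\sum_{j=1}^N\varphi_V(T^j\hat\omega).
\]

\begin{prop}\label{prop:dist}
Suppose the longest common prefix of $\omega,\tilde\omega\in\Omega_s$ has length $N$. Then, for $\alpha\in[0,\pi]$ and $V\in\mathcal V$,
\[
|h_\omega(\alpha,V)-h_{\tilde\omega}(\alpha,V)|\asymp\ell_N(\omega,V).
\]
\end{prop}

\begin{proof}
First let $N=1$. If the two values were equal, Proposition \ref{prop:code}(b) would give one orbit with two different low paths starting at the same vertex. This contradicts Proposition \ref{prop:code}(c). By compactness, the difference is at least some $c>0$.

For general $N$, let $(\theta_j)$ and $(\tilde\theta_j)$ be the two solutions with $\theta_0=\tilde\theta_0=\alpha$. The two systems have the same functions $H_j$ for $j<N$, so
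\[
|\theta_j-\tilde\theta_j|\le\rho^{N-j}|\theta_N-\tilde\theta_N|\qquad(0\le j\le N).
\]
Apply the first case to the tails that begin with $s_N$, at the point $\theta_{N-1}$. With \eqref{eq:hbounds} this gives
\[
c\le|\theta_N-\tilde\theta_N|+|\theta_{N-1}-\tilde\theta_{N-1}|\le2|\theta_N-\tilde\theta_N| .
\]
So $|\theta_N-\tilde\theta_N|\asymp1$. By the mean value theorem,
\[
|\theta_1-\tilde\theta_1|=|\theta_N-\tilde\theta_N|\prod_{j=1}^{N-1}|H_j'(\xi_j)|,
\]
with $\xi_j\in\Theta$ between $\theta_{j+1}$ and $\tilde\theta_{j+1}$. The systems of $\omega$ and $\hat\omega$ agree at all positive indices. Hence (S2), \eqref{eq:cauchy} and \eqref{eq:Hbounds} give
\[
\bigl|\log|H_j'(\xi_j)|-\varphi_V(T^j\hat\omega)\bigr|\le C(\rho^j+\rho^{N-j}).
\]
The sum of these errors over $j$ is bounded independently of $N$.
\end{proof}

\begin{prop}\label{prop:D}
There is a real analytic function $D:(0,\infty)\to(0,1)$, with $D(V)\to0$ as $V\to\infty$, such that
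\[
\hdim\{h_\omega(0,V):\omega\in Z\}=D(V)
\]
for every state $s$ and every nonempty open set $Z\subset\Omega_s$.
\end{prop}

\begin{proof}
Let $P$ denote pressure. The function $t\mapsto P(t\varphi_V)$ has slope at most $\log\rho(V)<0$. Its value at $t=0$ is the entropy of $\Omega$, which lies in $(0,\log3]$. So it has a unique zero $D=D(V)$, and
\[
0<D(V)\le\frac{\log3}{|\log\rho(V)|}.
\]
The right side tends to $0$ as $V\to\infty$. The function $D$ is analytic by Lemma \ref{lem:pot}, Theorem \ref{thm:thermo}(b) and the implicit function theorem.

Fix $V$, write $h_\omega=h_\omega(0,V)$ and $\ell_N=\ell_N(\omega,V)$, and let $K=\{h_\omega:\omega\in\Omega_s\}$. Let $K_N(\omega)\subset K$ be the image of the cylinder of length $N$ that contains $\omega$. By Proposition \ref{prop:dist},
\begin{equation}\label{eq:gap}
\operatorname{diam}K_N(\omega)\le C\ell_N,\qquad
\operatorname{dist}\bigl(K_N(\omega),K\setminus K_N(\omega)\bigr)\ge c\,\ell_N .
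\end{equation}
The Gibbs measure of $D\varphi_V$ from Theorem \ref{thm:thermo}(a) induces a measure $\nu$ on $K$ with $\nu(K_N(\omega))\asymp\ell_N^D$. Since $\ell_{N+1}\asymp\ell_N$, it follows from \eqref{eq:gap} that $\nu([x-r,x+r])\asymp r^D$ for $x\in K$ and $0<r\le1$. By the mass distribution principle \cite[Proposition 4.9]{Fal}, every $K_N(\omega)$ has positive and finite $D$-dimensional Hausdorff measure. This proves the dimension formula and shows that $D\le1$.

By \eqref{eq:gap}, the open interval of length $c\,\ell_N$ immediately to the right of $\max K_N(\omega)$ misses $K$. It lies within distance $C\ell_N$ of $h_\omega$. So $K$ has no Lebesgue density point and is a null set. Therefore $D\ne1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Preliminaries}
Fix $(J_0,J_1)\in\mathcal P$. A direct computation shows that the orbit $(x_k(\lambda))$ has level
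\[
V(\lambda)=\frac{\lambda^2}4\Bigl(\frac{J_0}{J_1}-\frac{J_1}{J_0}\Bigr)^2,
\]
which is positive for $\lambda\ne0$. Define $B_\infty$ as the set of $\lambda\in\R$ whose orbit does not escape.

\begin{lem}\label{lem:B}
The set $B_\infty$ is compact and nonempty, and $0\notin B_\infty$. Every neighborhood of $B_\infty$ contains $\sigma_k$ for all large $k$.
\end{lem}

\begin{proof}
At $\lambda=0$ the matrices $M_k$ are diagonal. Hence $|x_k(0)|=\cosh a_k$, where $a_0=\log J_0$, $a_1=\log J_1$ and $a_{k+1}=a_k+a_{k-1}$. Since $a_0+\tau a_1\ne0$, the sequence $|a_k|$ eventually increases to infinity. So this orbit escapes.

Condition \eqref{eq:escape} is open and persistent. Therefore $B_\infty$ is closed, and each point outside it has a neighborhood that misses $\sigma_k$ for all large $k$. With Lemma \ref{lem:floquet}(a), this proves the last assertion and shows that $B_\infty\ne\emptyset$. By Lemma \ref{lem:path}, each point of $B_\infty$ lies in some $\sigma_k$, so $B_\infty$ is bounded.
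\end{proof}

For an open interval $U\not\ni0$, an index $k_0$ and a state $s$, let $X(U,k_0,s)$ be the set of $\lambda\in U$ whose orbit has a low path with first vertex $k_0$ and first state $s$. This set lies in $B_\infty$, by Lemma \ref{lem:path}. By Proposition \ref{prop:code}(c) the path is unique, so its states define a \emph{code} $\omega(\lambda)\in\Omega_s$.

\begin{prop}\label{prop:trans}
For each $\lambda_0\in B_\infty$ there are $k_0$ and $s$ such that the following holds for all sufficiently small open intervals $U\ni\lambda_0$. The set $X=X(U,k_0,s)$ contains $\lambda_0$, and the code maps $X$ bijectively onto an open subset of $\Omega_s$. For distinct $\lambda,\tilde\lambda\in X$,
\begin{equation}\label{eq:local}
|\lambda-\tilde\lambda|\asymp\ell_N\bigl(\omega(\lambda),V(\lambda)\bigr),
\end{equation}
where $N$ is the length of the longest common prefix of their codes. The constants may depend on $\lambda_0$.
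\end{prop}

\begin{proof}
Let $\mathcal V\subset(0,\infty)$ be a compact interval with $V(\lambda_0)$ in its interior, and let $L$ be as in \eqref{eq:hbounds}. Take a low path $(k_j)$ for $\lambda_0$. For each $j\ge1$, the function $\theta_j(\lambda)=\arccos x_{k_j}(\lambda)$ is smooth near $\lambda_0$. By Lemma \ref{lem:floquet}(b), $|\theta_j'(\lambda_0)|\ge F_{k_j}/J_*$, which grows faster than linearly in $j$. So for some $j\ge1$,
\begin{equation}\label{eq:trans}
|\theta_{j+1}'|>|\theta_j'|+L|V'|\qquad\text{at }\lambda_0 .
\end{equation}
Discard the earlier vertices and renumber, so that $j=0$. Let $s$ be the first state of the shortened path.

Take $U$ so small that, on its closure, $V(\lambda)\in\mathcal V$, $|x_{k_0}|<1$, $|x_{k_1}|<1$, and \eqref{eq:trans} holds. The sign $\eps_1$ in \eqref{eq:sign} is then constant on $U$. For $\omega\in\Omega_s$, put
\[
G_\omega(\lambda)=\theta_1(\lambda)-h_\omega\bigl(\theta_0(\lambda),V(\lambda)\bigr).
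\]
By Proposition \ref{prop:code}, a point $\lambda\in U$ belongs to $X$ and has code $\omega$ if and only if $G_\omega(\lambda)=0$. By \eqref{eq:hbounds} and \eqref{eq:trans}, $|G_\omega'|\asymp1$ on $U$, uniformly in $\omega$. Thus $G_\omega$ has at most one zero in $U$, and it changes sign there. So the code is injective and its image is open. If $\lambda,\tilde\lambda$ have codes $\omega,\tilde\omega$, then
\[
|\lambda-\tilde\lambda|\asymp|G_{\tilde\omega}(\lambda)|=|G_{\tilde\omega}(\lambda)-G_\omega(\lambda)|
=\bigl|(h_\omega-h_{\tilde\omega})\bigl(\theta_0(\lambda),V(\lambda)\bigr)\bigr| .
\]
Now \eqref{eq:local} follows from Proposition \ref{prop:dist}.
\end{proof}

\begin{prop}\label{prop:dim}
For every open set $O\subset\R$ that meets $B_\infty$,
\[
\hdim(B_\infty\cap O)=\sup_{\lambda\in B_\infty\cap O}D(V(\lambda)).
\]
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$. Given $\lambda_0\in B_\infty\cap O$, put $V_0=V(\lambda_0)$ and take $X$ from Proposition \ref{prop:trans}, where $U\subset O$ has rational endpoints. The function $\varphi_V$ is negative, bounded away from zero, and continuous in $V$ in the supremum norm. So if $U$ is small enough, then
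\[
\ell_N(\omega,V_0)^{1+\eta}\le\ell_N(\omega,V(\lambda))\le\ell_N(\omega,V_0)^{1-\eta}
\]
for all $\lambda\in U$, all $\omega$ and all $N$. By \eqref{eq:local} and Proposition \ref{prop:dist}, the map $\lambda\mapsto h_{\omega(\lambda)}(0,V_0)$ on $X$ is H\"older with exponent $1/(1+\eta)$, and its inverse is H\"older with exponent $1-\eta$. Its image has dimension $D(V_0)$, by Proposition \ref{prop:D}. Therefore
\[
\frac{D(V_0)}{1+\eta}\le\hdim X\le\frac{D(V_0)}{1-\eta}.
\]
As $\lambda_0$ varies, these sets $X$ have union $B_\infty\cap O$. There are only countably many of them, since there are countably many triples $(U,k_0,s)$. Use the countable stability of Hausdorff dimension, and let $\eta\to0$.
\end{proof}

Since $D\circ V$ is continuous on the compact set $B_\infty$, we obtain
\begin{equation}\label{eq:dims}
\lhdim(B_\infty,\lambda)=D(V(\lambda)),\qquad
\hdim B_\infty=\max_{\lambda\in B_\infty}D(V(\lambda)).
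\end{equation}

\subsection{Proof of Theorem \ref{thm:main}-(i)}
By Lemma \ref{lem:B} and compactness, it suffices to show that every small interval $U$ around a point of $B_\infty$ meets $\sigma_k$ for all large $k$. By Proposition \ref{prop:trans}, there is a finite word all of whose admissible continuations are codes of points in $X\subset U$. We may extend the word so that its last step is $2$. It can then be continued with the steps $2,2,2,\dots$, and also with the steps $1,2,2,\dots$. Every large $k$ is a vertex of one of these two paths, and the corresponding point of $U$ lies in $\sigma_k$. \qed

\subsection{Proof of Theorem \ref{thm:main}-(ii)}
Every nonempty open subset of $\Omega_s$ is infinite. So, by Proposition \ref{prop:trans}, $B_\infty$ has no isolated points. By \eqref{eq:dims} its dimension is less than $1$, so it contains no interval. It is compact and nonempty by Lemma \ref{lem:B}. \qed

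\subsection{Proof of Theorem \ref{thm:main}-(iii)}
Everything except non-constancy follows from \eqref{eq:dims} and Proposition \ref{prop:D}. The analytic function $D$ is positive and tends to $0$ at infinity, so it is not constant. Hence it takes each value only finitely often on the compact set $V(B_\infty)\subset(0,\infty)$. The map $\lambda\mapsto V(\lambda)$ is at most two-to-one, and $B_\infty$ is infinite. So $D\circ V$ is not constant on $B_\infty$. \qed

\subsection{Proof of Theorem \ref{thm:main}-(iv)}
By Lemma \ref{lem:floquet}(a) and part (i), the compact set $B_\infty\subset\R\setminus\{0\}$ depends continuously on $(J_0,J_1)\in\mathcal P$ in the Hausdorff metric. The function $D(V(\lambda))$ is jointly continuous in $(J_0,J_1)\in\mathcal P$ and $\lambda\ne0$. So the maximum in \eqref{eq:dims} is continuous. \qed

\medskip
The two remarks below rely on outside results and are not used in the proof.

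\begin{rem}\label{rem:diag}
Propositions \ref{prop:trans} and \ref{prop:dim} use only that the initial conditions are smooth in the energy, that $V>0$, and the growth in Lemma \ref{lem:floquet}(b). They therefore apply to the Fibonacci Schr\"odinger operator with coupling $2\sqrt V$, whose spectrum is the set of non-escaping energies \cite{Suto}. So $D(V)$ is the dimension of that spectrum, which tends to $1$ as $V\to0$ by \cite{DG11}. Hence $\hdim B_\infty\to1$ as $(J_0,J_1)\in\mathcal P$ approaches a point $(J,J)$ with $J>0$. At such a point the spectrum is a union of intervals. This recovers the continuity at equal couplings noted at the end of \cite[Section 5]{Y1}.
\end{rem}

\begin{rem}\label{rem:crit}
On the critical curve $J_0J_1^\tau=1$ we have $a_k\to0$ in the proof of Lemma \ref{lem:B}. So $\lambda=0$ has a bounded orbit of level $0$. This is the exceptional case of \cite[Theorem 2.3 (ii)(b)]{Y2}, in which the spectrum has Hausdorff dimension one. Part (iii) therefore fails on this curve, and the curve has to be excluded from \cite[Conjecture 2.2]{Y1} and from the corresponding statement in \cite{Y3}.
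\end{rem}

\appendix
\section{Background on subshifts of finite type}

Let $(\Omega,T)$ be a mixing two-sided subshift of finite type, and let $0<\rho<1$. We write $\mathcal F_\rho$ for the Banach space of real functions $\varphi$ on $\Omega$ for which there is a $C$ such that $|\varphi(\omega)-\varphi(\tilde\omega)|\le C\rho^R$ whenever $\omega_j=\tilde\omega_j$ for $|j|<R$. The norm is $\sup|\varphi|$ plus the least such $C$. Put $S_N\varphi=\sum_{j=1}^N\varphi\circ T^j$. The \emph{pressure} of $\varphi$ is
\[
P(\varphi)=\lim_{N\to\infty}\frac1N\log\sum_Z\sup_Z e^{S_N\varphi},
\]
where $Z$ runs over the cylinders defined by the coordinates $1,\dots,N$.

\begin{thm}\label{thm:thermo}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite[Chapter 1]{Bow})} For each $\varphi\in\mathcal F_\rho$ there is a probability measure $\mu$ on $\Omega$, the Gibbs measure, such that $\mu(Z)\asymp e^{S_N\varphi(\omega)-NP(\varphi)}$ uniformly over all $N$, all such cylinders $Z$ and all $\omega\in Z$.
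\item \textup{(\cite[Chapter 5]{Rue})} The pressure is real analytic on $\mathcal F_\rho$.
\end{enumerate}
\end{thm}

\end{document}
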